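\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\AJ}{{\mathcal A}}
\newcommand{\XX}{{\overline X}}

\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\pisys}{sys\pi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}

\begin{document}

\title[Period determinants and Loewner-type inequalities]
{Period determinants and optimal Loewner-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
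We give a short proof of the optimal inequality of S.~Ivanov and
M.~Katz relating the volume, the stable 1-systole, and the generalized
degree of the Abel-Jacobi map.  We integrate $b_1$ closed one-forms
whose period determinant is nearly maximal under a pointwise bound.
Modifying a single one of these forms shows that the period lattice
has no short vectors.  This step takes the place of the John
ellipsoid, its rank-one decomposition, and the auxiliary map to a
higher-dimensional Euclidean space used in the earlier proofs.
\end{abstract}

\maketitle

\tableofcontents

\section{The inequalities of Loewner and Gromov}

Systolic geometry began with a theorem of C.~Loewner, reported in
\cite{Pu}: for every metric $g$ on the 2-torus,
\begin{equation}
\label{loewner}
\pisys_1(g)^2 \le \tfrac{2}{\sqrt3}\,\area(g),
\end{equation}
where $\pisys_1(g)$ is the length of a shortest noncontractible loop.

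The number $2/\sqrt3$ is the Hermite constant $\gamma_2$.  Using work
of D.~Burago and S.~Ivanov \cite{BI94, BI95}, M.~Gromov
\cite[pp.~259--260]{Gr3} showed that $\gamma_n$ plays the same role in
dimension $n$, provided one passes to the stable systole $\stsys_1$.
Both $\gamma_n$ and $\stsys_1$ are defined in Section~\ref{periods}.

\begin{theorem}[M.~Gromov]
\label{gromov}
For every metric $g$ on the torus $\T^n$,
\[
\stsys_1(g)^n \le \gamma_n^{n/2}\,\vol_n(g).
\]
\end{theorem}

S.~Ivanov and M.~Katz \cite{IK} extended this inequality to manifolds
whose dimension exceeds the first Betti number.  Our purpose is to
give a simpler proof of their theorem, which is stated in the next
section.  As in \cite{IK}, we apply the coarea formula to a map of
Jacobian at most~1 with values in a flat torus.  The difficulty is to
make the torus large enough.  We do this by the elementary exchange of
one-forms in formula~\eqref{exchange}.  A comparison with the earlier
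proofs, with credit for the ideas we borrow, closes
Section~\ref{statement}.

\section{Generalized degree and the Ivanov-Katz theorem}
\label{statement}

Throughout, $(X,g)$ is a closed connected Riemannian manifold,
orientable or not, with $n=\dim(X)$ and $b=b_1(X)\ge1$.  We write
$V=H_1(X,\R)$, and let $\Gamma\subset V$ be the lattice of integral
classes.  The Abel-Jacobi map
\[
\AJ_X: X\to V/\Gamma
\]
is a smooth map, unique up to homotopy, inducing the natural
epimorphism $\pi_1(X)\to\Gamma$.  The kernel of this epimorphism
defines a cover $\XX\to X$ with deck group $\Gamma$, and $\AJ_X$ has a
proper $\Gamma$-equivariant lift $\overline\AJ_X:\XX\to V$.

The regular fibers of $\overline\AJ_X$ are compact.  By the usual
cobordism argument, they all represent one class
$[\overline F_X]\in H_{n-b}(\XX)$, which depends only on the proper
homotopy class of the map.  The coefficients are $\Z$ for orientable
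$X$, and $\Z_2$ for nonorientable $X$.  The next definition goes back
to \cite[p.~101]{Gr1}.

\begin{definition}
The generalized degree $\deg(\AJ_X)$ is the greatest lower bound of
$\vol_{n-b}(z)$, where $z$ runs over the cycles in the class
$[\overline F_X]$.
\end{definition}

If $n<b$, the regular fibers are empty and the degree is zero.  The
following is \cite[Theorem~2.2]{IK}.

\begin{theorem}[S.~Ivanov, M.~Katz]
\label{main}
For every closed connected Riemannian $n$-manifold $(X,g)$ with first
Betti number $b\ge1$,
\begin{equation}
\label{ik}
\deg(\AJ_X)\,\stsys_1(g)^b \le \gamma_b^{b/2}\,\vol_n(g).
\end{equation}
\end{theorem}

Theorem~\ref{gromov} is the case $X=\T^n$.  When the fibers are
curves, one obtains \cite[Corollary~2.3]{IK}.

\begin{corollary}
\label{cor}
If $n=b+1$ and $[\overline F_X]\ne0$, then
\[
\stsys_1(g)^b\,\pisys_1(g) \le \gamma_b^{b/2}\,\vol_{b+1}(g).
\]
\end{corollary}

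\begin{remark}
The constant in \eqref{ik} cannot be lowered.  Equality holds for a
Riemannian product $(\R^b/\Lambda)\times N$, where the lattice
$\Lambda$ attains the Hermite constant and $N$ is closed and connected
with $b_1(N)=0$.
\end{remark}

The proof in \cite{IK} develops the construction of \cite{BI94}.  It
starts from the John ellipsoid of the stable norm, and quotes the
decomposition of the associated quadratic form as a weighted sum of
squares of supporting functionals.  The functionals are turned into
Lipschitz functions on $\XX$.  These are the coordinates of a map to a
Euclidean space of dimension up to $b(b+1)/2+1$, which is then
projected back to~$V$ and smoothed.  The $L^p$ version of V.~Bangert,
C.~Croke, S.~Ivanov and M.~Katz \cite{BCIK} rests on the same
decomposition.  They also observe that for $b=2$ one can use harmonic
forms instead.  See \cite{KL} for a survey.

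From \cite{BI94, IK} we keep the idea of bounding the Jacobian by the
trace, and from \cite{Gr1, IK} the use of the coarea formula.  Like
\cite{IK}, we need the duality between the stable norm and closed
one-forms, which we prove in Lemma~\ref{duality}.  The rest of the
construction, \emph{including the quoted decomposition theorem}, is
replaced by the half-page proof of Proposition~\ref{key}.  That proof
involves only $b$ smooth forms and one competitor, and does not
require any extremum to be attained.

The principle of maximizing a determinant and testing against a
perturbation is classical.  It underlies the theorem of F.~John
\cite{Jo} and its generalization by D.~Lewis \cite{Le}.  Rank-one
steps that increase a determinant are used in optimal design \cite{Wy}
and in the rounding of polytopes \cite{Kh}.  Our contribution is to
apply this principle directly to the differential forms, rather than
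to an ellipsoid in homology.  The resulting forms then already define
the required map.

\section{Stable norm, Hermite constant, and periods}
\label{periods}

For $v\in V$, the stable norm $\|v\|$ is the infimum of
$\sum|r_i|\length(c_i)$ over the real Lipschitz 1-cycles
$\sum r_ic_i$ in the class $v$.  In particular, the class of a loop
$c$ has norm at most $\length(c)$.  The stable systole is
\[
\stsys_1(g)=\min\{\|v\| : v\in\Gamma,\ v\ne0\}.
\]

The Hermite constant $\gamma_b$ is the least number such that every
lattice $\Lambda$ in Euclidean space $\R^b$ satisfies
\begin{equation}
\label{hermite}
\min\{|w|^b : w\in\Lambda,\ w\ne0\}\le
\gamma_b^{b/2}\,\vol_b(\R^b/\Lambda).
\end{equation}

By a \emph{system} we mean a $b$-tuple
$\omega=(\omega_1,\dots,\omega_b)$ of smooth closed one-forms on $X$.
Its period map and period determinant are
\[
P_\omega:V\to\R^b,\quad P_\omega(v)=\int_v\omega,
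\qquad D(\omega)=|\det P_\omega|,
\]
the determinant being computed in a $\Z$-basis of $\Gamma$.  If
$D(\omega)>0$, then $P_\omega(\Gamma)$ is a lattice of covolume
$D(\omega)$.  Note that $D(t\omega)=t^bD(\omega)$ for $t>0$.

\begin{definition}
A system $\omega$ is \emph{admissible} if, at every point of~$X$,
\[
|\omega|^2:=|\omega_1|^2+\dots+|\omega_b|^2\le b.
\]
\end{definition}

\section{An exchange of one-forms}

\begin{proposition}
\label{key}
For every $\theta\in(0,1)$ there is an admissible system~$\omega$ with
$D(\omega)>0$ such that
\begin{equation}
\label{dominate}
|P_\omega(v)|\ge\theta\,\|v\|\qquad\text{for all } v\in V.
\end{equation}
\end{proposition}

We will see that any admissible system of nearly maximal determinant
will do.  The competitor form is supplied by the following standard
case of H.~Federer's duality \cite{Fe74}.  The argument is essentially
that of \cite[Lemma~7.3]{IK}, followed by smoothing.

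\begin{lemma}
\label{duality}
If $v\in V$ and $\|v\|>1$, then there is a smooth closed one-form
$\eta$ with $\int_v\eta=1$ and $|\eta|\le1$ everywhere.
\end{lemma}

\begin{proof}
Choose a linear functional $L\le\|\cdot\|$ on $V$ with $L(v)=\|v\|$,
and represent it by a smooth closed form $\alpha$.  The quantity
$a(c)=\length(c)-\int_c\alpha$ is additive under concatenation of
piecewise smooth paths, and nonnegative on loops.  Hence its infimum
$u(x)$ over the paths from a base point to $x$ is finite, and
\begin{equation}
\label{potential}
u(y)-u(x)+\int_c\alpha\le\length(c)
\end{equation}
for every path $c$ from $x$ to $y$.

Fix $\epsilon>0$ with $(1+\epsilon)^2<\|v\|$.  Cover $X$ by finitely
many convex balls $U_j$ with $(1+\epsilon)$-bi-Lipschitz coordinates,
and let $(\chi_j)$ be a subordinate smooth partition of unity.  Write
$\alpha=dp_j$ on $U_j$.  By~\eqref{potential}, the function $u+p_j$ is
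1-Lipschitz.  Convolution approximates it uniformly, near the support
of $\chi_j$, by smooth functions $h_j$ with
$|dh_j|\le(1+\epsilon)^2$.  Since $\sum d\chi_j=0$, we have
\[
\beta:=\alpha+d\sum_j\chi_j(h_j-p_j)
=\sum_j\chi_j\,dh_j+\sum_j(h_j-u-p_j)\,d\chi_j .
\]
Thus $|\beta|\le\|v\|$ once the approximations are close enough, while
$\int_v\beta=\|v\|$.  Take $\eta=\beta/\|v\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $M$ be the supremum of $D$ over all admissible systems.  It is
positive, because every system has an admissible positive multiple.
It is finite, because the periods of an admissible system along a loop
$c$ are bounded by $\sqrt b\,\length(c)$.  Since
$\theta^2<e^{\theta^2-1}$, we have $\theta e^{(1-\theta^2)/2}<1$, so
there is an admissible $\omega$ with
\begin{equation}
\label{nearmax}
D(\omega)>\theta e^{(1-\theta^2)/2}M.
\end{equation}

Suppose that \eqref{dominate} fails for some $v$.  As $P_\omega$ is
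invertible, we may rescale $v$ so that $|P_\omega(v)|=\theta$, and
then $\|v\|>1$.  Multiplying $\omega$ by a constant orthogonal matrix
changes neither $|\omega|$ nor $D(\omega)$, so we may assume that
$P_\omega(v)=(\theta,0,\dots,0)$.  With $\eta$ as in
Lemma~\ref{duality}, put
\begin{equation}
\label{exchange}
\omega'=\bigl(\theta\omega_1+(1-\theta^2)\eta,\ \omega_2,\ \dots,\
\omega_b\bigr).
\end{equation}
Then $P_{\omega'}(v)=(1,0,\dots,0)$.  In a basis of $V$ beginning with
$v$, the matrices of $P_\omega$ and $P_{\omega'}$ differ only in the
first row.  Expanding both determinants along the first column, we
find
\begin{equation}
\label{gain}
D(\omega)=\theta D(\omega').
\end{equation}

On the other hand, $\omega_1'$ is the convex combination of
$\omega_1/\theta$ and $\eta$ with weights $\theta^2$ and $1-\theta^2$.
Convexity of the squared norm gives
\begin{equation}
\label{cost}
|\omega'|^2\le|\omega|^2+(1-\theta^2)|\eta|^2 .
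\end{equation}
The right side is at most $b+1-\theta^2$.  Hence the system
$\bigl(1+\frac{1-\theta^2}{b}\bigr)^{-1/2}\omega'$ is admissible, and
\[
D(\omega')\le\Bigl(1+\frac{1-\theta^2}{b}\Bigr)^{b/2}M
\le e^{(1-\theta^2)/2}M .
\]
Together with \eqref{gain}, this contradicts \eqref{nearmax}.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n\ge b$.  Fix $\theta\in(0,1)$, take $\omega$ from
Proposition~\ref{key}, and put $\Lambda=P_\omega(\Gamma)$.
By~\eqref{dominate}, every nonzero vector of $\Lambda$ has length at
least $\theta\stsys_1(g)$.  Therefore \eqref{hermite} gives
\begin{equation}
\label{lower}
\theta^b\stsys_1(g)^b\le\gamma_b^{b/2}D(\omega).
\end{equation}

Integration from a base point $x_0$ defines a smooth map
\[
f:X\to\R^b/\Lambda,\qquad f(x)=\int_{x_0}^x\omega \pmod\Lambda .
\]
The arithmetic-geometric mean inequality, applied to the eigenvalues
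of the Gram matrix of the $\omega_i$, bounds its Jacobian:
\begin{equation}
\label{jac}
\Jac f=\det\bigl(\langle\omega_i,\omega_j\rangle\bigr)^{1/2}
\le\bigl(|\omega|^2/b\bigr)^{b/2}\le1 .
\end{equation}

Identify $V$ with $\R^b$ by means of $P_\omega$.  Then $f$ has a
$\Gamma$-equivariant lift $\overline f:\XX\to V$.  The difference
$\overline f-\overline\AJ_X$ is $\Gamma$-invariant, hence bounded, so
the linear homotopy between the two maps is proper.  Thus the regular
fibers of $\overline f$ represent $[\overline F_X]$.  By equivariance,
the covering projection carries each of them isometrically onto the
corresponding fiber of $f$.  It follows that
\begin{equation}
\label{fiber}
\vol_{n-b}\bigl(f^{-1}(y)\bigr)\ge\deg(\AJ_X)
\end{equation}
for every regular value $y$, hence for almost every $y$ by Sard's
theorem.  The coarea formula \cite[3.2.22]{Fe} now yields
\begin{equation}
\label{upper}
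\begin{aligned}
\deg(\AJ_X)\,D(\omega)
&\le\int_{\R^b/\Lambda}\vol_{n-b}\bigl(f^{-1}(y)\bigr)\,dy\\
&=\int_X\Jac f\ \le\ \vol_n(g).
\end{aligned}
\end{equation}
Combine \eqref{lower} with \eqref{upper}, and let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A 1-cycle in the class $[\overline F_X]\ne0$ splits into loops of the
same total length.  One of them is noncontractible in $\XX$, and so is
its projection to $X$.  Hence $\deg(\AJ_X)\ge\pisys_1(g)$, and
Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
The degree enters only through \eqref{fiber}.  One may therefore use
integer coefficients whenever $\XX$ is orientable, as in \cite{BCIK}.
For $n=b$ one may also use the absolute degree, a homotopy invariant
which bounds from below the number of preimages of a regular value
\cite{Ep}.  This gives Gromov's inequality in the form of
\cite[Theorem~1.2]{IK}.
\end{remark}

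\section{The case of $L^p$ norms}

The same exchange proves the $L^p$ strengthening of
Theorem~\ref{main}, stated for orientable $X$ in
\cite[Section~3]{BCIK}.  Let $2\le p<\infty$.  The $L^p$ norm of a
class in $H^1(X,\R)$ is the infimum of the $L^p$ norms of its smooth
closed representatives.  It is positive on nonzero classes, since the
harmonic representative minimizes the $L^2$ norm.  Let $\|\cdot\|_p$
be the dual norm on~$V$.  For $p=n$ it is conformally invariant.

\begin{theorem}[V.~Bangert, C.~Croke, S.~Ivanov, M.~Katz]
Suppose that $\vol_n(g)=1$ and $\max\{b,2\}\le p<\infty$.  Then
\[
\deg(\AJ_X)\,\min\bigl\{\|v\|_p^b : v\in\Gamma,\ v\ne0\bigr\}
\le\gamma_b^{b/2}.
\]
\end{theorem}

\begin{proof}
Call $\omega$ admissible if the function $|\omega|^2$ has $L^{p/2}$
norm at most~$b$.  The classes $[\omega_i]$ then stay in a bounded
set, so again $0<M<\infty$.  If $\|v\|_p>1$, the definition of the
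dual norm provides a smooth closed form $\eta$ of $L^p$ norm at most~1
with $\int_v\eta=1$.  This replaces Lemma~\ref{duality}.
By~\eqref{cost} and the triangle inequality, $|\omega'|^2$ has
$L^{p/2}$ norm at most $b+1-\theta^2$.  The proof of
Proposition~\ref{key} therefore applies to $\|\cdot\|_p$.  Finally,
since $b\le p$ and the volume is~1, H\"older's inequality gives
\[
\int_X\Jac f\le\int_X\bigl(|\omega|^2/b\bigr)^{b/2}\le1 .
\]
Thus \eqref{upper} still holds, and we conclude as before.
\end{proof}

\end{document}
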